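\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\title{Necessary and sufficient conditions for the Hamiltonisation\\ of nonholonomic Chaplygin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\defn}[1]{{\bfseries\itshape #1}}
\newcommand{\heading}[1]{\vspace{0.3cm}\noindent{\bf #1}\par\nopagebreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ii}{\mathbf{i}}
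\newcommand{\eps}{\varepsilon}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\oH}{\overline{H}}
\newcommand{\oK}{\overline{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\hor}{hor}

\begin{document}
\maketitle

\begin{abstract}
Garc\'ia-Naranjo and Marrero proved that $\phi$-simple Chaplygin systems admit a Hamiltonisation, and asked for necessary conditions in terms of the kinetic energy and the constraints. We prove that a purely kinetic Chaplygin system is Hamiltonisable, with no restriction on the symplectic or Poisson structure, if and only if its gyroscopic tensor is $\phi$-simple up to a 3-form. The same condition is necessary and sufficient for Hamiltonisation with every potential, or with a dense set of potentials, even if the Hamiltonian and the time reparametrisation are arbitrary functions on phase space. For analytic systems with compact shape space, the set of potentials that allow a Hamiltonisation is either everything or nowhere dense. An example on the 3-torus shows that in the second case this set need not be empty.
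\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Nonholonomic equations of motion are in general not Hamiltonian, but they sometimes become so after a symmetry reduction and a change of time. This phenomenon, known as Hamiltonisation, was discovered by Chaplygin~\cite{Chap} and has been studied at length (see e.g.~\cite{Stan,CCLM,FedJov,EKMR,BBM,BGN,LGN}).

Its classical setting is that of \emph{Chaplygin systems}, whose constraints form a principal connection on a bundle $Q\to S=Q/G$. The reduced dynamics takes place on $T^*S$. It is determined by three objects on the \defn{shape space} $S$: a Riemannian metric, a potential $U$, and a $(1,2)$ tensor field $\T$ called the gyroscopic tensor. We write $X_U$ for the reduced vector field, $H_U$ for the energy and $r=\dim S$. There is a natural non-degenerate 2-form $\Omega_{nh}$ with $\ii_{X_U}\Omega_{nh}=dH_U$. The main theorem of Garc\'ia-Naranjo and Marrero~\cite[Theorem~3.21]{GNM} states that, for $\phi\in C^\infty(S)$, the form $e^\phi\Omega_{nh}$ is closed precisely when
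\begin{equation}\label{eq:simple}
\T(Y,Z)=Z[\phi]Y-Y[\phi]Z .
\end{equation}
Such systems are called \defn{$\phi$-simple}.

Following~\cite{GNM}, one says that $X_U$ is \emph{Hamiltonisable} if $\ii_{gX_U}\oO=dH_U$ for some positive function $g$ on $S$ and \emph{some} symplectic form $\oO$. Since~\eqref{eq:simple} only tests multiples of $\Omega_{nh}$, it is merely a sufficient condition. The problem of finding necessary conditions, in terms of the kinetic energy and the constraints, is posed in~\cite[Section~5]{GNM}. The purpose of this paper is to solve it.

\heading{Essentially $\phi$-simple systems}

We call a system \emph{essentially $\phi$-simple} if~\eqref{eq:simple} holds up to a term which becomes a 3-form when its upper index is lowered. Our main result, Theorem~\ref{T:main}, shows that this property is equivalent to each of the following.
\begin{itemize}
\item The purely kinetic system $X_0$ is Hamiltonisable. Here one may allow any Poisson structure and any momentum-dependent $g$, defined only near the zero section.
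\item $X_U$ is Hamiltonisable for every potential $U$.
\item For a dense set of potentials, $X_U$ is \emph{Hamiltonisable in the wide sense}: some positive multiple of $X_U$ is Hamiltonian for some symplectic form and some Hamiltonian.
\end{itemize}
No assumption is made on the dimension, compactness or analyticity of the system.

The sufficiency of the condition is known. Written in terms of forces, it is the condition under which Chaplygin's reducing multiplier method applies, see Gaji\'c and Jovanovi\'c~\cite[Section~4.1]{GJ} and Dragovi\'c, Gaji\'c and Jovanovi\'c~\cite[Section~5]{DGJ}. Discarding the 3-form is a dynamical gauge transformation in the spirit of~\cite{BGN}. The closest work to ours is that of Belrhazi and Mestdag~\cite{BM}, who study conformal modifications of the kinetic energy and construct a Hamiltonisable system that is not $\phi$-simple. The necessary conditions in these papers, like the obstruction of Ehlers et al.~\cite{EKMR}, concern Hamiltonisations of a prescribed form. What is new here is necessity when nothing is prescribed.

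\heading{Purely kinetic systems with an arbitrary Hamiltonian}

If the Hamiltonian need not be the energy, then more kinetic systems can be Hamiltonised, and we determine these too. By Theorem~\ref{T:wide}, $X_0$ is Hamiltonisable in the wide sense if and only if it has an invariant measure and its trajectories are the unparametrised geodesics of a pseudo-Riemannian metric. The proof is an expansion along the zero section. It follows the idea behind the theorem of Cantrijn et al.~\cite{CCLM} that a kinetic system with an invariant measure has one with basic density.

\heading{Generic and exceptional potentials}

It is natural to hope that the same criterion holds for each individual potential. This is false: Theorem~\ref{T:counter} gives an analytic system on $S=\TT^3$ which is Hamiltonisable for a certain potential but not for $U=0$. We prove that the criterion does hold generically. If the system is analytic, $S$ is compact, and the system is not essentially $\phi$-simple, then $X_U$ is not Hamiltonisable, even in the wide sense, for an open and dense set of potentials (Theorem~\ref{T:generic}). For smooth systems we obtain this conclusion only under an additional hypothesis, see Section~\ref{S:future}.

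The obstruction is a periodic orbit whose multipliers are not those of a symplectic map. The role of periodic orbits in the Hamiltonisation problem is discussed by Bolsinov, Borisov and Mamaev~\cite{BBM}. To produce such orbits we adapt the technique of perturbing a potential along an arc of a trajectory, developed for Hamiltonian flows in~\cite{Rif,RR} (see~\cite{LP} for related results on Gaussian thermostats).

\heading{Structure of the paper}

Section~\ref{S:prelim} fixes the notation. Section~\ref{S:main} contains the main results, Section~\ref{S:examples} the examples, and Section~\ref{S:future} the questions that we leave open. Three perturbation lemmas are proved in the appendix. The results are located as follows.
\begin{itemize}
\item Theorem~\ref{T:main} characterises Hamiltonisable systems.
\item Theorem~\ref{T:wide} treats kinetic systems with an arbitrary Hamiltonian.
\item Theorem~\ref{T:generic} treats generic potentials, and Theorem~\ref{T:counter} shows that exceptions occur.
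\item Proposition~\ref{P:lagr} shows that there are no exceptions if the fibres of $T^*S$ are required to be Lagrangian.
\end{itemize}

\section{Preliminaries}\label{S:prelim}

\subsection{Chaplygin systems}

Let $Q\to S$ be a principal $G$-bundle over a connected manifold of dimension $r\ge2$. The constraints are given by a principal connection with horizontal lift $\hor$, and the kinetic energy by a $G$-invariant metric $\lla\cdot,\cdot\rra$. The reduced metric and the \defn{gyroscopic tensor} are defined, for vector fields $Y,Z,W$ on $S$, by
\begin{equation}\label{eq:T}
\langle Y,Z\rangle=\lla\hor Y,\hor Z\rra,\qquad
\langle\T(Y,Z),W\rangle=\lla\,[\hor Y,\hor Z]-\hor[Y,Z]\,,\,\hor W\rra .
\end{equation}
By \emph{the system} we mean these data. The potential $U\in C^\infty(S)$ is a parameter, and $C^\infty(S)$ carries the topology of uniform convergence of all derivatives on compact sets. All objects are smooth, and repeated coordinate indices are summed.

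We use the metric to identify $T^*S$ with $TS$, whose points are written $(s,v)$. The Liouville 1-form is $\lambda=\langle v,ds\rangle$, the canonical form is $\Omega_{can}=-d\lambda$, and $H_U=\frac12|v|^2+U$. Define the \defn{gyroscopic force} $F$ and the 1-form $\Theta$ by
\[
\langle F(v),Y\rangle=\langle\T(v,Y),v\rangle,\qquad \Theta(Y)=\sum_{j=1}^r\langle F(e_j),Y\rangle,
\]
where $\{e_j\}$ is an orthonormal basis. The force $F$ is quadratic in $v$ and satisfies $F(v)\perp v$. By~\cite[Theorem~3.8]{GNM}, the reduced vector field is determined by
\begin{equation}\label{eq:XU}
\ii_{X_U}\Omega_{can}=dH_U-\langle F(v),ds\rangle .
\end{equation}
Equivalently, its trajectories are the solutions of
\begin{equation}\label{eq:motion}
\nabla_t\dot s=-\grad U+F(\dot s),
\end{equation}
where $\nabla$ is the Levi-Civita connection. The energy is conserved, and $s(-t)$ is a solution whenever $s(t)$ is.

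Let $DF_v$ be the fibre derivative of $F$ at $v$. The skew-symmetry of $\T$ gives
\begin{equation}\label{eq:DF}
\langle DF_v(u),u\rangle=-\langle F(u),v\rangle,\qquad \tr DF_v=-\Theta(v).
\end{equation}
Hence the Liouville volume $\nu=\Omega_{can}^r$ satisfies
\begin{equation}\label{eq:div}
\mathcal L_{X_U}\nu=-\Theta(v)\,\nu .
\end{equation}
The field $X_0$ has an invariant volume form if and only if $\Theta$ is exact (\cite{CCLM}, \cite[Theorem~3.11]{GNM}).

\subsection{Hamiltonisation}

\begin{definition}
The field $X_U$ is \defn{Hamiltonisable in the wide sense} on an open subset of $TS$ if on this subset there are a symplectic form $\oO$, a function $\oH$ and a positive function $g$ such that
\begin{equation}\label{eq:ham}
\ii_{gX_U}\oO=d\oH .
\end{equation}
When no subset is named, we mean all of $TS$. The field $X_U$ is \defn{Hamiltonisable} if~\eqref{eq:ham} holds on $TS$ with $\oH=H_U$ and $g\in C^\infty(S)$.
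\end{definition}

The second notion is~\cite[Definition~3.15]{GNM}. In both cases $g\oO^r$ is an invariant volume form of $X_U$, and $g$ corresponds to the change of time $dt=g\,d\tau$.

\subsection{Periodic orbits}

A periodic solution $\gamma$ of~\eqref{eq:motion}, taken with its least period, is \defn{regular} if $\dot\gamma$ never vanishes. Its monodromy $M$ preserves $X_U$ and $dH_U$, so it induces an automorphism $P$ of the $(2r-2)$-dimensional space
\[
\mathcal V=\ker dH_U/\R X_U .
\]
This is the linearised Poincar\'e map on the energy level. The eigenvalues of $M$ are those of $P$ together with $1,1$. By~\eqref{eq:div},
\begin{equation}\label{eq:det}
\det P=\exp\Big(-\oint_\gamma\Theta\Big).
\end{equation}
The orbit is \defn{non-degenerate} if $1$ is not an eigenvalue of $P$.

Let $\D$ be the set of potentials that have a non-degenerate regular periodic orbit with $\det P\neq1$ or $\tr P\neq\tr P^{-1}$. Let $\D_1\subset\D$ be the set of those that have such an orbit with $\det P\ne1$.

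\begin{lemma}\label{L:obstruction}
The sets $\D$ and $\D_1$ are open. If $U\in\D$, then $X_U$ is not Hamiltonisable in the wide sense on any neighbourhood of the orbit in question. If $U\in\D_1$, then $X_U$ has no invariant volume form.
\end{lemma}

\begin{proof}
By the implicit function theorem, a non-degenerate orbit persists at the same energy when $U$ is perturbed, and $P$ varies continuously. This gives openness. The fields $X_U$ and $gX_U$ have the same Poincar\'e map on a transversal, so their monodromies have the same eigenvalues. Under~\eqref{eq:ham} the monodromy of $gX_U$ is symplectic. It then has determinant $1$ and the same trace as its inverse, and so does $P$. Finally, an invariant volume form forces $\det M=1$.
\end{proof}

\section{Characterisation of Hamiltonisable Chaplygin systems}\label{S:main}

\subsection{Essentially $\phi$-simple systems}

\begin{definition}
Let $\phi\in C^\infty(S)$. A Chaplygin system is \defn{essentially $\phi$-simple} if
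\[
(Y,Z,W)\longmapsto\big\langle\,\T(Y,Z)-Z[\phi]Y+Y[\phi]Z\,,\,W\big\rangle
\]
is a 3-form on $S$.
\end{definition}

To test this property without knowing $\phi$, we introduce the tensor
\[
\C(v)=F(v)-\frac{1}{r-1}\big(|v|^2\Theta^\sharp-\Theta(v)v\big),
\]
where $\Theta^\sharp$ is the metric dual of $\Theta$. It represents the component of $\T$ which is neither vectorial nor totally skew in Cartan's decomposition of a torsion tensor~\cite{Cartan}. We have $\C(u)\perp u$, and
\begin{equation}\label{eq:C}
\langle\C(u),v\rangle=\langle F(u),v\rangle-\frac{\Theta(v)}{r-1}|u|^2\qquad\text{for }u\perp v .
\end{equation}
For $v\ne0$, this quadratic form in $u\in v^\perp$ has trace zero, because $\langle F(v),v\rangle=0$. In particular $\C=0$ when $r=2$.

We also introduce the symplectic form
\[
\Omega_\phi=-d(e^\phi\lambda)=e^\phi(\Omega_{can}+\lambda\wedge d\phi),
\]
which is the pull-back of $\Omega_{can}$ by $v\mapsto e^\phi v$.

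\begin{lemma}\label{L:equiv}
For $\phi,U\in C^\infty(S)$ the following are equivalent:
\begin{enumerate}
\item the system is essentially $\phi$-simple;
\item $F(v)=|v|^2\grad\phi-d\phi(v)v$ for all $v$;
\item $\C=0$ and $\Theta=(r-1)d\phi$;
\item $\ii_{X_U}\Omega_\phi=e^\phi dH_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
A trilinear form that is skew in $Y,Z$ is a 3-form exactly when it vanishes for $W=Y$. This gives (i)$\Leftrightarrow$(ii). Summing (ii) over an orthonormal basis yields $\Theta=(r-1)d\phi$, and (ii)$\Leftrightarrow$(iii) follows. Finally, by~\eqref{eq:XU},
\begin{equation}\label{eq:Omphi}
\ii_{X_U}\Omega_\phi-e^\phi dH_U=e^\phi\big\langle\,|v|^2\grad\phi-d\phi(v)v-F(v)\,,\,ds\big\rangle,
\end{equation}
which gives (ii)$\Leftrightarrow$(iv).
\end{proof}

We can now state our main result.

\begin{theorem}\label{T:main}
For a Chaplygin system the following are equivalent.
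\begin{enumerate}
\item The system is essentially $\phi$-simple for some $\phi\in C^\infty(S)$.
\item $\C=0$ and $\Theta$ is exact.
\item $X_U$ is Hamiltonisable for every $U\in C^\infty(S)$.
\item $X_0$ is Hamiltonisable.
\item On some neighbourhood of the zero section there are a Poisson bivector $\Pi$ and a positive function $g$ such that $gX_0=\Pi(\cdot,dH_0)$.
\item The potentials $U$ for which $X_U$ is Hamiltonisable in the wide sense are dense in $C^\infty(S)$.
\end{enumerate}
When these hold, every $g$ as in (v) equals a constant multiple of $e^{-\phi}$ along the zero section.
\end{theorem}

In particular, a time reparametrisation $dt=g(s)\,d\tau$ that Hamiltonises the kinetic system also Hamiltonises it after any invariant potential is added. In the terminology of~\cite{GNM}, the Hamiltonisability of a kinetic system is always weakly Noetherian.

Lemma~\ref{L:equiv} gives (i)$\Leftrightarrow$(ii) and (i)$\Rightarrow$(iii). The implications (iii)$\Rightarrow$(iv)$\Rightarrow$(v) and (iii)$\Rightarrow$(vi) are immediate. We prove (v)$\Rightarrow$(i) and the last assertion in Section~\ref{SS:kinetic}, and (vi)$\Rightarrow$(ii) in Section~\ref{SS:dense}.

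\subsection{Purely kinetic systems}\label{SS:kinetic}

The next lemma replaces an arbitrary Hamiltonisation of $X_0$ by a homogeneous one.

\begin{lemma}\label{L:leading}
Suppose that $\ii_{gX_0}\oO=d\oH$ near the zero section, with $\oO$ symplectic and $g>0$. Let $g_0$ be the restriction of $g$ to the zero section, and let $\oK$ be the fibre Hessian of $\oH$ there. Then $\oK$ is non-degenerate and, on all of $TS$,
\begin{equation}\label{eq:leading}
\ii_{g_0X_0}(-d\vartheta)=d\big(\tfrac12\oK(v,v)\big),\qquad\text{where }\ \vartheta=g_0^{-1}\,\oK(v,ds).
\end{equation}
\end{lemma}

\begin{proof}
Let $m_\eps(s,v)=(s,\eps v)$. Since~\eqref{eq:motion} is quadratic in the velocities when $U=0$, we have $m_\eps^*X_0=\eps X_0$. Therefore
\begin{equation}\label{eq:scaled}
\eps\,(g\circ m_\eps)\,\ii_{X_0}m_\eps^*\oO=d(\oH\circ m_\eps).
\end{equation}
Take Taylor expansions in $\eps$:
\[
m_\eps^*\oO=\Omega_0+\eps\Omega_1+O(\eps^2),\qquad \oH\circ m_\eps=h_0+\eps h_1+\eps^2h_2+O(\eps^3).
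\]
Here $h_1$ is linear in $v$, $h_2=\frac12\oK(v,v)$, the forms $\Omega_0,\Omega_1$ are closed, and in bundle coordinates
\[
\Omega_0=\tfrac12B_{ij}(s)\,ds^i\wedge ds^j,\qquad
\Omega_1=A_{ij}(s)\,ds^i\wedge dv^j+\tfrac12B_{ijk}(s)v^k\,ds^i\wedge ds^j ,
\]
with $B_{ij}$ and $B_{ijk}$ skew in $i,j$.

The terms of order $\eps$ in~\eqref{eq:scaled} give $g_0B_{ij}v^i\,ds^j=dh_1$. The left side has no $dv$ component, so $h_1=0$, and then $\Omega_0=0$. Along the zero section the matrix of $\oO$ thus has the form $\left(\begin{smallmatrix}0&A\\-A^T&*\end{smallmatrix}\right)$, so $A$ is invertible.

The terms of order $\eps^2$ now give $g_0\,\ii_{X_0}\Omega_1=dh_2$. The coefficient of $dv^j$ in this equation reads $g_0A_{ij}v^i=\oK_{ji}v^i$. Hence $A=g_0^{-1}\oK$, and $\oK$ is non-degenerate. Finally, let $\Delta=v^i\partial/\partial v^i$. As $\Omega_1$ is closed and homogeneous of degree one,
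\[
\Omega_1=\mathcal L_\Delta\Omega_1=d\,\ii_\Delta\Omega_1=-d(A_{ij}v^j\,ds^i)=-d\vartheta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of (v)$\Rightarrow$(i) in Theorem~\ref{T:main}]
Let $K=(K_{ij})$ be the matrix of the metric, with inverse $(K^{ij})$. We have $dH_0=K_{jk}v^k\,dv^j+O(|v|^2)$ and $X_0=v^i\partial/\partial s^i+O(|v|^2)$. The terms of $gX_0=\Pi(\cdot,dH_0)$ that are linear in $v$ show that, along the zero section,
\[
\Pi(ds^i,dv^j)=gK^{ij},\qquad \Pi(dv^i,dv^j)=0 .
\]
So $\Pi$ is invertible near the zero section, where it comes from a symplectic form. Lemma~\ref{L:leading} then applies with $\oH=H_0$ and $\oK=K$. Writing $g_0=e^{-\phi}$ we get $\vartheta=e^\phi\lambda$, and~\eqref{eq:leading} becomes item (iv) of Lemma~\ref{L:equiv}. Thus the system is essentially $\phi$-simple. The relation $\Theta=(r-1)d\phi$ determines $\phi$ up to a constant, which proves the last assertion of the theorem.
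\end{proof}

Lemma~\ref{L:leading} also settles the case of an arbitrary Hamiltonian.

\begin{theorem}\label{T:wide}
The following are equivalent.
\begin{enumerate}
\item $X_0$ is Hamiltonisable in the wide sense.
\item $X_0$ is Hamiltonisable in the wide sense on a neighbourhood of the zero section.
\item $\Theta$ is exact, and the trajectories of $X_0$ are, up to parametrisation, the geodesics of a pseudo-Riemannian metric on $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Gamma$ denote the Christoffel symbols of $K$, and $\widehat\Gamma$ those of a pseudo-Riemannian metric $\widehat K$. By Weyl's classical description of projective equivalence (see~\cite{EM}), the trajectories of $X_0$ are the unparametrised geodesics of $\widehat K$ if and only if there is a 1-form $\beta$ with
\begin{equation}\label{eq:proj}
\Gamma(v,v)-F(v)=\widehat\Gamma(v,v)+\beta(v)v .
\end{equation}
By the chain rule, they become affinely parametrised geodesics under $dt=g_0(s)\,d\tau$ if and only if~\eqref{eq:proj} holds with $\beta=d\log g_0$. Taking the divergence of~\eqref{eq:proj} with respect to $v$ and using~\eqref{eq:DF} gives
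\[
(r+1)\beta=\Theta+d\log\big(\det K/|\det\widehat K|\big).
\]
The quotient of determinants is a globally defined function, so $\beta$ is exact if and only if $\Theta$ is.

Assume (ii), and put $w=g_0v$ and $\widehat K=g_0^{-2}\oK$ in Lemma~\ref{L:leading}. Then $\vartheta=\widehat K(w,ds)$ and $\oK(v,v)=\widehat K(w,w)$. So~\eqref{eq:leading} says that $g_0X_0$ is the geodesic flow of $\widehat K$ in the variables $(s,w)$, and (iii) follows.

Assume (iii), and write $\beta=d\log g_0$. The diffeomorphism $(s,v)\mapsto(s,g_0v)$ carries $g_0X_0$ to the geodesic flow of $\widehat K$, which is Hamiltonian. This proves (i). The implication (i)$\Rightarrow$(ii) is trivial.
\end{proof}

The second condition in (iii) is the metrisability problem for a projective structure, which is governed by a linear system of finite type~\cite{EM}.

\subsection{Dense sets of potentials}\label{SS:dense}

With a potential, the zero section is no longer made of equilibria, and we use periodic orbits instead. The proofs of the next two lemmas are given in Appendices~\ref{A:arc} and~\ref{A:monodromy}.

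\begin{lemma}\label{L:embedded}
Every embedded closed curve in $S$ is, after reparametrisation, a regular periodic orbit of $X_U$ for some $U$.
\end{lemma}

\begin{lemma}\label{L:perturb}
Let $\gamma$ be a regular periodic orbit of $X_U$.
\begin{enumerate}
\item If $\oint_\gamma\Theta\ne0$, or if $\ii_{\dot\gamma(t)}d\Theta\neq0$ for some $t$, then $U$ lies in the closure of $\D_1$.
\item If $\langle\C(u),\dot\gamma(t)\rangle\neq0$ for some $t$ and some $u\perp\dot\gamma(t)$, then $U$ lies in the closure of $\D$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (vi)$\Rightarrow$(ii) in Theorem~\ref{T:main}]
Suppose that (ii) fails. By Lemma~\ref{L:obstruction} it suffices to show that the open set $\D$ is not empty.

If $\Theta$ is not exact, it has non-zero integral over some closed curve, and we may take this curve to be embedded. For $r\geq3$ this follows from general position. For $r=2$, make the self-intersections transverse, cut the curve at them into simple loops, keep a loop with non-zero integral, and round its corners. Lemmas~\ref{L:embedded} and~\ref{L:perturb}(i) now give $\D_1\ne\emptyset$.

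If $\C(u)\ne0$ for some $u$, put $v=\C(u)$, so that $u\perp v$ and $\langle\C(u),v\rangle\ne0$. Apply Lemmas~\ref{L:embedded} and~\ref{L:perturb}(ii) to an embedded closed curve tangent to $v$.
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\subsection{Generic potentials}

Consider the open set
\[
N=\{s\in S:\ \C_s\ne0\ \text{ or }\ (d\Theta)_s\neq0\}.
\]

\begin{theorem}\label{T:generic}
\begin{enumerate}
\item If $U$ has a local minimum at a point of $\overline N$, then $U$ lies in the closure of $\D$. In particular, $\D$ is open and dense if $S$ is compact and $N$ is dense.
\item If $S$ is compact, $N$ is empty and $\Theta$ is not exact, then $X_U$ has no invariant volume form for any $U$.
\item Let $S$ be compact, and let the metric and $\T$ be real analytic. If the system is essentially $\phi$-simple for some $\phi$, then $X_U$ is Hamiltonisable for every $U$. Otherwise there is an open and dense set of $U\in C^\infty(S)$ for which $X_U$ is not Hamiltonisable, even in the wide sense.
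\end{enumerate}
\end{theorem}

The proof relies on the following $C^\infty$ closing lemma near a minimum, proved in Appendix~\ref{A:closing}.

\begin{lemma}\label{L:closing}
Let $\mathcal O\subset TS$ be an open set of non-zero vectors that is invariant under positive scalings. Suppose that $U$ has a local minimum at a point in the closure of the projection of $\mathcal O$ to $S$. Then every neighbourhood of $U$ contains a potential with a regular periodic orbit $\gamma$ such that $\dot\gamma(t)\in\mathcal O$ for some $t$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:generic}]
(i) Let $\mathcal O$ consist of the vectors $v$ such that $\ii_vd\Theta\ne0$ or $\langle\C(u),v\rangle\neq0$ for some $u\perp v$. This set is open and invariant under scalings, and its projection is $N$. The claim follows from Lemmas~\ref{L:closing} and~\ref{L:perturb}.

(ii) Suppose that $e^\sigma\nu$ is invariant, with $\sigma\in C^\infty(TS)$. By~\eqref{eq:div} we have $X_U[\sigma]=\Theta(v)$. Fix $E>\max U$. The level $H_U=E$ is compact, so the integrals of $\Theta$ over all arcs of trajectories of energy $E$ are uniformly bounded.

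On the universal cover of $S$ we have $\Theta=(r-1)d\phi$, where $\phi$ is unbounded below because $\Theta$ has a non-zero period. Normalise $\phi(s_0)=0$ at some point $s_0$. The lifted system is essentially $\phi$-simple. By Lemma~\ref{L:equiv}(iv) and the Maupertuis principle, its trajectories of energy $E$ are the unparametrised geodesics of $e^{2\phi}(E-U)\langle\cdot,\cdot\rangle$.

Given $n>0$, modify the factor $e^{2\phi}$ in the region $\phi<-n$ so that it is bounded below by a positive constant. The modified metric is complete, so one of its geodesics joins $s_0$ to this region. The part of that geodesic before it first meets $\phi=-n$ is a trajectory, and the integral of $\Theta$ over it is $-(r-1)n$. As $n$ is arbitrary, this is a contradiction.

(iii) The first case is contained in Theorem~\ref{T:main}. In the second, analyticity implies that $N$ is dense or empty. If $N$ is dense, use (i) and Lemma~\ref{L:obstruction}. If $N$ is empty, then $\Theta$ is not exact and (ii) applies.
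\end{proof}

The same arguments extend the criterion of~\cite{CCLM} for invariant measures to systems with a potential, with no restriction on the density.

\begin{corollary}
$X_U$ has an invariant volume form for a dense set of potentials if and only if $\Theta$ is exact. If $S$ is compact and $d\Theta\ne0$ on a dense set, then $X_U$ has no invariant volume form for an open and dense set of potentials.
\end{corollary}

\begin{proof}
If $\Theta=d\sigma$, then $e^\sigma\nu$ is invariant for every $U$ by~\eqref{eq:div}. If $\Theta$ is not exact, we saw in Section~\ref{SS:dense} that $\D_1\neq\emptyset$. For the last claim, apply Lemma~\ref{L:closing} with $\mathcal O=\{v:\ii_vd\Theta\ne0\}$, and then Lemma~\ref{L:perturb}(i).
\end{proof}

\subsection{Symplectic forms with Lagrangian fibres}

The references~\cite{Stan,EKMR} and~\cite[Remark~3.16]{GNM} consider forms $\oO=g^{-1}(\Omega_{nh}+\Omega')$ with $\ii_{X_U}\Omega'=0$. When $\Omega'$ is semi-basic, the fibres of $TS$ are Lagrangian for $\oO$. Under this hypothesis the criterion is valid for each potential separately.

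\begin{proposition}\label{P:lagr}
Let $U,\phi\in C^\infty(S)$. Suppose that $\ii_{X_U}\oO=e^\phi dH_U$ for a symplectic form $\oO$ on $TS$ with Lagrangian fibres. Then the system is essentially $\phi$-simple and $\oO=\Omega_\phi$.
\end{proposition}

\begin{proof}
The form $\Sigma=\oO-\Omega_\phi$ is closed and vanishes on the fibres. Over a coordinate ball in $S$ it has a primitive, which is closed on each fibre. After subtracting an exact form from this primitive, we may write $\Sigma=ds^i\wedge d\alpha_i$ for some functions $\alpha_i(s,v)$.

By~\eqref{eq:Omphi}, the 1-form $\ii_{X_U}\Sigma$ is semi-basic and quadratic in $v$. The vanishing of its $dv^j$ coefficient reads $v^i\,\partial\alpha_i/\partial v^j=0$. So $L=v^i\alpha_i$ satisfies $\partial L/\partial v^j=\alpha_j$, and hence $v^j\,\partial L/\partial v^j=L$. Being smooth at $v=0$, the function $L$ is linear in $v$. Thus the $\alpha_j$ do not depend on $v$, and $\ii_{X_U}\Sigma$ is linear in $v$ as well as quadratic. It follows that $\ii_{X_U}\Sigma=0$ and $\Sigma=0$. Lemma~\ref{L:equiv} completes the proof.
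\end{proof}

\section{Examples}\label{S:examples}

We first construct exceptional potentials on tori, and then apply the theory to the Chaplygin sphere.

\subsection{Exceptional potentials}

\begin{lemma}\label{L:realise}
Let $S=\TT^r$, and let $y_1,y_2$ be two of its angular coordinates. For any metric and any vector field $W$ on $S$, there is an $\R^2$-Chaplygin system with this reduced metric and with $\T=(dy_1\wedge dy_2)\otimes W$. It is analytic if the metric and $W$ are.
\end{lemma}

\begin{proof}
Let $Q=S\times\R^2$, with $\R^2$ acting by translations of $(z_1,z_2)$. Impose the constraints $\zeta_1=\zeta_2=0$, where
\[
\zeta_1=dz_1-\sin y_1\,dy_2,\qquad \zeta_2=dz_2+\cos y_1\,dy_2 .
\]
Put $\zeta=\cos y_1\,\zeta_1+\sin y_1\,\zeta_2$, and take as kinetic energy metric the positive definite quadratic form
\[
|v|^2+2\langle W,v\rangle\,\zeta+(1+|W|^2)(\zeta_1^2+\zeta_2^2).
\]
A direct computation gives
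\[
[\hor Y,\hor Z]-\hor[Y,Z]=(dy_1\wedge dy_2)(Y,Z)\,(\cos y_1\,\partial_{z_1}+\sin y_1\,\partial_{z_2}),
\]
and the claim follows from~\eqref{eq:T}.
\end{proof}

\begin{theorem}\label{T:counter}
There is an analytic Chaplygin system with $S=\TT^3$ which is not essentially $\phi$-simple for any $\phi$, and for which $X_U$ is Hamiltonisable for some analytic potential $U$.
\end{theorem}

\begin{proof}
Use coordinates $(x,y)$ with $y=(y_1,y_2)$, and the flat metric $dx^2+|dy|^2$. Let
\[
A(x)=\arcsin\big(\tfrac12\sin x\big),\qquad \T=(dy_1\wedge dy_2)\otimes A'(x)\partial_x,\qquad U=-\cos x .
\]
Lemma~\ref{L:realise} realises these data. If $J$ denotes rotation by $\pi/2$ in the plane, equations~\eqref{eq:motion} are
\[
\ddot x=-\sin x,\qquad \ddot y=A'(x)\,\dot x\,J\dot y .
\]
Here $\Theta=0$ and $\C=F\ne0$, so the system is not essentially $\phi$-simple.

Introduce the variables
\[
w=e^{-A(x)J}\dot y\in\R^2,\qquad \eta=y+\tfrac12\dot x\,Jw\in\TT^2 .
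\]
The map $(x,y,\dot x,\dot y)\mapsto(x,\eta,\dot x,w)$ is a diffeomorphism of $\TT^3\times\R^3$. Since $\dot y=\cos A\;w+\frac12\sin x\;Jw$, the equations become
\[
\ddot x=-\sin x,\qquad \dot\eta=\cos A(x)\;w,\qquad \dot w=0,
\]
and the energy is $H_U=\frac12\dot x^2-\cos x+\frac12|w|^2$. As $\cos A>0$, the form
\[
\oO=\cos A(x)\,dx\wedge d\dot x+d\eta_1\wedge dw_1+d\eta_2\wedge dw_2
\]
is symplectic. It satisfies $\ii_{X_U}\oO=\cos A(x)\,dH_U$, so $X_U$ is Hamiltonisable with $g=1/\cos A(x)$.
\end{proof}

By Theorem~\ref{T:main}, the same system is not Hamiltonisable for $U=0$. Hence no condition on the kinetic energy and the constraints alone can decide Hamiltonisability for each individual potential.

Exceptions also occur with two degrees of freedom, at least if $g$ may depend on the momenta.

\begin{proposition}\label{P:T2}
Let $U\in C^\infty(\TT^2)$ satisfy $\partial^2U/\partial y_1\partial y_2\not\equiv0$. There is a Chaplygin system with $S=\TT^2$ and $d\Theta\not\equiv0$ for which~\eqref{eq:ham} holds on $TS$ with $\oH=H_U$.
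\end{proposition}

\begin{proof}
Declare $e_1=e^{2U}\partial_{y_1}$ and $e_2=\partial_{y_2}$ to be orthonormal. Set $\T(e_1,e_2)=-[e_1,e_2]=2U_{y_2}e_1$, and use Lemma~\ref{L:realise}. Then $\Theta=2U_{y_2}\,dy_2$, which is not closed. For $v=v_1e_1+v_2e_2$, equations~\eqref{eq:motion} read
\[
\dot y_1=e^{2U}v_1,\qquad \dot y_2=v_2,\qquad \dot v_1=-e^{2U}U_{y_1},\qquad \dot v_2=-U_{y_2}.
\]
Define
\[
p_1=\int_0^{v_1}e^{a^2}da,\qquad p_2=e^{2H_U}\int_0^{v_2}e^{-a^2}da,\qquad \rho=e^{2U+v_1^2},
\]
so that $dp_1=e^{v_1^2}dv_1$ and $dp_2=\rho\,dv_2+2p_2\,dH_U$. The Jacobian of $(p_1,p_2)$ with respect to $(v_1,v_2)$ is $e^{v_1^2}(\rho+2v_2p_2)$, which is positive. So $\oO=dy_1\wedge dp_1+dy_2\wedge dp_2$ is symplectic. Substituting the equations of motion gives $\ii_{X_U}\oO=(\rho+2v_2p_2)\,dH_U$.
\end{proof}

\subsection{The Chaplygin sphere}

Consider a balanced ball of mass $m$ and radius $R$, with arbitrary inertia tensor, that rolls without slipping on a plane with unit normal $n$. This is an $\R^2$-Chaplygin system with $S=\mathrm{SO}(3)$. Identify $\xi\in\R^3$ with the right-invariant vector field whose spatial angular velocity is $\xi$. Then $[\xi,\eta]=-\xi\times\eta$ and $\hor\xi=(\xi,R\,\xi\times n)$. With $(\cdot,\cdot)$ the Euclidean product, \eqref{eq:T} gives
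\[
\langle\T(\xi,\eta),\zeta\rangle=mR^2\big((\xi\times\eta)\times n,\ \zeta\times n\big),\qquad
\langle F(\xi),\eta\rangle=-mR^2(\xi,n)(\xi\times\eta,n).
\]
At each point, $F$ vanishes on the plane $(\xi,n)=0$ but not identically. If $\C$ vanished at a point, then $\Theta^\sharp$ would be parallel to every vector of this plane. It would be zero, and so would $F$. Hence $\C$ vanishes nowhere and $N=S$.

By Theorem~\ref{T:main}, no Poisson structure on $T^*\mathrm{SO}(3)$ makes a positive multiple of $X_0$ Hamiltonian with the energy as Hamiltonian. This strengthens the negative result of~\cite[Section~3]{EKMR}. By Theorem~\ref{T:generic}, for an open and dense set of potentials on $\mathrm{SO}(3)$ there is no Hamiltonisation even in the wide sense.

If the ball is homogeneous, its spatial angular velocity is constant, so $X_0$ is the geodesic flow of a bi-invariant metric. The class of systems in Theorem~\ref{T:wide} is therefore strictly larger than the class in Theorem~\ref{T:main}.

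\section{Future work}\label{S:future}

Theorems~\ref{T:main} and~\ref{T:wide} hold for all smooth systems, but we have proved the dichotomy of Theorem~\ref{T:generic}(iii) only when $N$ is dense or empty. In the remaining smooth cases, $\D$ is open and non-empty, and we do not know whether it is dense. Our method would require a $C^\infty$ closing lemma that produces periodic orbits through $N$ when the minima of $U$ lie outside $\overline N$. We also do not know whether the example of Theorem~\ref{T:counter}, in which $g$ is a function on $S$, has an analogue on a compact surface.

\appendix

\section{Proofs of the perturbation lemmas}

The arguments below apply to any equation of the form~\eqref{eq:motion} with $F$ quadratic and $F(v)\perp v$.

\subsection{Closed curves as orbits, and proof of Lemma~\ref{L:embedded}}\label{A:arc}

Let $c:\R/T\Z\to S$ be an immersion. A time $t$ is \defn{simple} if $c(t')\ne c(t)$ for all $t'\neq t$. The simple times form an open set.

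\begin{lemma}\label{L:simple}
All but finitely many times of a regular periodic orbit $\gamma$ are simple.
\end{lemma}

\begin{proof}
Let $\gamma(t)=\gamma(t')$ with $t\ne t'$. The two velocities have the same length, by conservation of energy. They are not equal, because $T$ is the least period. If they were opposite, reversibility would give $\gamma(t+a)=\gamma(t'-a)$ for all $a$, and $\dot\gamma$ would vanish at $(t+t')/2$. So they are linearly independent, and the pair $(t,t')$ is isolated among such pairs. These pairs form a compact set since $\gamma$ is an immersion, so there are finitely many.
\end{proof}

Let $\mathbf t$ be the unit tangent of $c$, and suppose that $E>U$ along $c$. The \defn{defect} of $c$ at energy $E$ is the normal field
\[
\delta=2(E-U)\big(\nabla_{\mathbf t}\mathbf t-F(\mathbf t)\big)+(\grad U)^\perp .
\]
If $c$ is traversed with speed $\sqrt{2(E-U)}$, then the tangential part of~\eqref{eq:motion} holds automatically, and the normal part is $\delta=0$. Consequently, $c$ is a regular periodic orbit of $X_{U+V}$, up to parametrisation, whenever
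\begin{equation}\label{eq:V}
V=0\quad\text{and}\quad\grad V=-\delta\qquad\text{along }c .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{L:embedded}]
Take $U=0$ and $E=1$. If $c$ is embedded, a function $V$ satisfying~\eqref{eq:V} is obtained by cutting off the function $-\langle\delta,\cdot\rangle$ on the normal bundle and using a tubular neighbourhood.
\end{proof}

We also need a local version with estimates. Let $I$ be a compact interval of simple times of an immersion $c_0$, and let $I'\supset I$ be a slightly larger open interval of simple times. Choose tubular coordinates $(x,y)$, with $x\in I'$ and $y\in\R^{r-1}$ small, such that $c_0(t)=(t,0)$ and the fields $\partial_{y^a}$ restrict to an orthonormal normal frame $n_a(t)$ along $c_0$. Choose a cut-off function $\chi$, equal to $1$ near $c_0(I)$, whose support lies in this chart and is met by $c_0$ only at times in $I'$.

\begin{lemma}\label{L:surgery}
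Let $c_\eps$ be a smooth deformation of $c_0$. The metric, $F$, $U$ and $E$ may also depend smoothly on $\eps$. Suppose that the defects $\delta_\eps$ are supported in $I$ and are $O(\eps^m)$ in every $C^k$ norm. Then for small $\eps$ there is a solution $V_\eps$ of~\eqref{eq:V}, supported in the support of $\chi$, which is $O(\eps^m)$ in every $C^k$ norm.
\end{lemma}

\begin{proof}
For small $\eps$, the part of $c_\eps$ in the support of $\chi$ lies on a single graph $y=f_\eps(x)$. Put
\[
V_\eps=-\chi(x,y)\sum_a\langle\delta_\eps,\partial_{y^a}\rangle(x)\,\big(y^a-f^a_\eps(x)\big),
\]
where the coefficients are evaluated on the graph. This function vanishes on $c_\eps$. Along $c_\eps$, the covectors $dV_\eps$ and $-\langle\delta_\eps,\cdot\rangle$ agree on each $\partial_{y^a}$, and both vanish on the tangent. The estimate is clear from the formula.
\end{proof}

\subsection{Proof of Lemma~\ref{L:perturb}}\label{A:monodromy}

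Fix a compact interval $I$ of simple times of $\gamma$, with coordinates as above, and use its left endpoint as the base time for $\mathcal V$ and $P$. For $u\in\R^{r-1}$ write $u(t)=\sum_au^an_a(t)$.

\heading{Perturbations of the monodromy}

Solutions of the linearised equation are pairs $(\xi,\nabla_t\xi)$ with
\begin{equation}\label{eq:jacobi}
\nabla_t^2\xi=DF_{\dot\gamma}(\nabla_t\xi)+B(t)\xi ,
\end{equation}
where $B$ is the sum of $-\operatorname{Hess}U$ and terms that do not involve $U$. For $t\in I$ we define $b(t,u)\in\mathcal V$ and $\ell(t,u)\in\mathcal V^*$ as follows.
\begin{itemize}
\item $b(t,u)$ is the class of the solution with $\xi(t)=0$ and $\nabla_t\xi(t)=u(t)$.
\item $\ell(t,u)$ sends the class of a solution $\xi$ to $\langle u(t),\xi(t)\rangle$.
\end{itemize}
Both are well defined because $u(t)\perp\dot\gamma(t)$. Consider the bilinear forms
\[
w_{t,t'}(u,u')=\ell(t,u)\big(b(t',u')\big).
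\]
Taylor's formula, together with~\eqref{eq:jacobi} and~\eqref{eq:DF}, gives
\begin{align}
w_{t,t'}(u,u')&=(t-t')\,u\cdot u'+O(|t-t'|^2),\label{eq:w1}\\
w_{t,t'}(u,u)&=(t-t')-\tfrac12(t-t')^2\big\langle F(u(t')),\dot\gamma(t')\big\rangle+O(|t-t'|^3)\qquad\text{if }|u|=1 .\label{eq:w2}
\end{align}
For the second formula we used that $u(t)$ is orthogonal to $\nabla_tu(t)$.

By~\eqref{eq:w1}, $w_{t,t'}$ is non-degenerate for $t\ne t'$ close, while $w_{t,t}=0$. So the pairing between the $2r-2$ covectors $\ell(t,\cdot),\ell(t',\cdot)$ and the $2r-2$ vectors $b(t,\cdot),b(t',\cdot)$ is non-degenerate. This proves:
\begin{itemize}
\item[($*$)] As $t$ ranges over any subinterval of $I$ and $u$ over $\R^{r-1}$, the $b(t,u)$ span $\mathcal V$ and the $\ell(t,u)$ span $\mathcal V^*$.
\end{itemize}

Let $\beta$ be a smooth function supported in the interior of $I$, and let $V=\frac12\chi\,\beta(x)(u\cdot y)^2$. Then $V$ and $dV$ vanish along $\gamma$, so $\gamma$ is an orbit of $X_{U+\eps V}$. The only change in~\eqref{eq:jacobi} is the extra term $-\eps\beta(t)\langle u(t),\xi\rangle u(t)$. By variation of constants, $P$ is replaced by $P\,\Psi(\eps)$, where
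\begin{equation}\label{eq:Psi}
\Psi(\eps)=\mathrm{Id}-\eps\int\beta(t)\,b(t,u)\otimes\ell(t,u)\,dt+O(\eps^2).
\end{equation}

\heading{Making the orbit non-degenerate}

We claim that an arbitrarily small perturbation of $U$ makes $\gamma$ non-degenerate and keeps it as an orbit. Suppose that $1$ is an eigenvalue of $P$. Choose non-zero $e\in\mathcal V$ and $f\in\mathcal V^*$ with $Pe=e$ and $f\circ P=f$. By~($*$), each of the linear forms $u\mapsto f(b(t,u))$ and $u\mapsto\ell(t,u)(e)$ is non-zero for an open and dense set of $t\in I$. So there are $t$ and $u$ for which both values are non-zero. For $\beta\ge0$ concentrated near $t$, \eqref{eq:Psi} gives
\[
\frac{d}{d\eps}\Big|_{\eps=0}f\big(P\Psi(\eps)e\big)\ne0 .
\]
Let $k$ be the rank of $P-\mathrm{Id}$. Border an invertible $k\times k$ minor of $P\Psi(\eps)-\mathrm{Id}$ with the column $e$ and the row $f$. The resulting minor has a simple zero at $\eps=0$, so the rank exceeds $k$ for small $\eps\ne0$. The claim follows after at most $2r-2$ such steps.

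The inequalities $\det P\neq1$ and $\tr P\ne\tr P^{-1}$ survive small perturbations. It therefore suffices to achieve the first of them in case (i), and the second in case (ii), by an arbitrarily small change of $U$.

\heading{Proof of item (i)}

If $\oint_\gamma\Theta\ne0$, we are done by~\eqref{eq:det}. Otherwise, use Lemma~\ref{L:simple} to choose $I$ so that $\ii_{\dot\gamma}d\Theta\ne0$ on $I$. Deform $\gamma$ on $I$ to $c_\eps(t)=(t,\eps f(t))$, where $f:I\to\R^{r-1}$ is supported in the interior of $I$. For a suitable $f$,
\[
\frac{d}{d\eps}\Big|_{\eps=0}\oint_{c_\eps}\Theta=\int_Id\Theta\Big(\sum_af^an_a,\dot\gamma\Big)\,dt\neq0 .
\]
The defect of $c_\eps$ is supported in $I$ and is $O(\eps)$. By Lemma~\ref{L:surgery}, $c_\eps$ is an orbit for a potential that tends to $U$ as $\eps\to0$. By~\eqref{eq:det} it has $\det P\ne1$ for small $\eps\neq0$.

\heading{Proof of item (ii)}

Here $r\geq3$, since $\C\ne0$. By Lemma~\ref{L:simple} we may choose $I$ so that the quadratic form~\eqref{eq:C} on $\dot\gamma(t)^\perp$ is non-zero for every $t\in I$. Suppose, for a contradiction, that $\tr P=\tr P^{-1}$ for all sufficiently small perturbations of $U$ that keep $\gamma$ as an orbit.

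Apply three perturbations as in~\eqref{eq:Psi}, with data $(\eps_j,\beta_j,u_j)$, where the supports of $\beta_1,\beta_2,\beta_3$ lie in disjoint intervals in this order. Then $P$ is replaced by $P\Psi_3(\eps_3)\Psi_2(\eps_2)\Psi_1(\eps_1)$. Differentiate the equality of traces once in each $\eps_j$ at zero. Since the $\beta_j$ are arbitrary, we obtain
\begin{equation}\label{eq:cubic}
\ell_2(b_1)\,\ell_3(b_2)\,\ell_1(Pb_3)=-\,\ell_1(b_2)\,\ell_2(b_3)\,\ell_3(P^{-1}b_1)
\end{equation}
for all $t_1<t_2<t_3$ in the interior of $I$ and all $u_1,u_2,u_3$. Here $b_j=b(t_j,u_j)$ and $\ell_j=\ell(t_j,u_j)$.

Take $t_1=t$ and $t_2=t+h$, with $h>0$ small. By~($*$) there are $t_3$ slightly larger than $t_2$, and $u_3\ne0$, such that the linear form $u_1\mapsto\ell_1(Pb_3)$ is non-zero. By~\eqref{eq:w1}, the linear form $u_2\mapsto\ell_3(b_2)$ is non-zero too. Fix these $t_3$ and $u_3$, and regard~\eqref{eq:cubic} as an identity between non-zero polynomials in $(u_1,u_2)$.

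The factor $\ell_2(b_1)=w_{t+h,t}(u_2,u_1)$ is a bilinear form of rank $r-1\geq2$, so it is an irreducible polynomial. The last two factors on the right of~\eqref{eq:cubic} are linear. Hence $\ell_2(b_1)$ divides $\ell_1(b_2)=w_{t,t+h}(u_1,u_2)$, and these two bilinear forms are proportional. On the other hand, for $|u|=1$, \eqref{eq:w2} gives
\[
\frac{w_{t+h,t}(u,u)}{w_{t,t+h}(u,u)}=-1+h\,\big\langle F(u(t)),\dot\gamma(t)\big\rangle+O(h^2).
\]
The left side does not depend on $u$ for any small $h$. So $\langle F(\cdot),\dot\gamma(t)\rangle$ is constant on the unit sphere of $\dot\gamma(t)^\perp$. The quadratic form~\eqref{eq:C} is then a multiple of the metric, and it vanishes because its trace is zero. This contradicts the choice of $I$. \qed

\subsection{Proof of Lemma~\ref{L:closing}}\label{A:closing}

Fix $m\ge2$. It suffices to produce the orbit by a perturbation of $U$ that is supported in a fixed coordinate ball and is arbitrarily small in $C^m$. We use a truncated Lindstedt series to find an orbit of amplitude $\eps$ that closes up to high order, and then close it with Lemma~\ref{L:surgery}.

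\heading{Preparation}

Adding a small quadratic function, multiplied by a cut-off, makes the minimum non-degenerate. Adding a small linear one then moves it to a point $s_0$ with $\mathcal O\cap T_{s_0}S\ne\emptyset$. Subtract the constant $U(s_0)$, and choose coordinates $x$ centred at $s_0$ in which the metric is Euclidean at $0$ and
\[
U=\tfrac12\sum_i\omega_i^2x_i^2+O(|x|^3),\qquad\omega_i>0 .
\]
After another small quadratic perturbation we may assume that
\begin{equation}\label{eq:nonres}
\omega\in\mathbb Q^r,\qquad k\cdot\omega\neq0\ \text{ for all }k\in\Z^r\text{ with }0<|k|\le m+1,
\end{equation}
where $|k|=\sum_i|k_i|$. Let $T>0$ be least such that $T\omega\in2\pi\Z^r$.

Choose $v\in\mathcal O\cap T_{s_0}S$ with all $v_i\ne0$. Choose $\theta^0\in\TT^r$ such that all $\sin\theta^0_i\ne0$ and the curve $\theta^0+t\omega$ avoids $\pi\Z^r$. This is possible because $r\geq2$ and the last condition excludes only finitely many circles. Put $a_i=-v_i/(\omega_i\sin\theta_i^0)$. Then
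\[
y_0(t)=\big(a_i\cos(\theta_i^0+\omega_it)\big)_{i=1,\dots,r}
\]
is a regular periodic orbit of the harmonic oscillator, with least period $T$ and $\dot y_0(0)=v$. By Lemma~\ref{L:simple} and a small shift of time, we may assume that $0$ is a simple time and $\dot y_0(0)\in\mathcal O$.

\heading{An approximate periodic orbit}

Add $\frac12\sum_i\mu_ix_i^2$, multiplied by a fixed cut-off, to $U$, and rescale $x=\eps y$. The result is an equation of the form~\eqref{eq:motion}, with metric $K(\eps y)$, potential $\eps^{-2}U(\eps y)+\frac12\sum_i\mu_iy_i^2$ and force $\eps F_{\eps y}(\dot y)$. On any fixed ball these data are smooth in $(\eps,\mu)$, including at $\eps=0$. Write the equation as
\begin{equation}\label{eq:rescaled}
\ddot y=\Phi(y,\dot y,\eps,\mu).
\end{equation}
The function $\Phi$ is even in $\dot y$ and affine in $\mu$, and $\Phi^i=-(\omega_i^2+\mu_i)y_i$ at $\eps=0$. Its Taylor coefficient of order $\eps^l$ is a homogeneous polynomial of degree $l+1$ in $(y,\dot y)$.

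Let $\partial=\omega\cdot\partial_\theta$. We look for
\[
Y(\theta)=\sum_{j=0}^{m-1}\eps^jY_j(\theta),\qquad \mu(\eps)=\sum_{j=1}^{m-1}\eps^j\mu^{(j)},\qquad Y_0^i=a_i\cos\theta_i,
\]
with $Y_j$ a linear combination of the functions $\cos(k\cdot\theta)$, $|k|\le j+1$, such that
\[
\partial^2Y=\Phi(Y,\partial Y,\eps,\mu(\eps))+O(\eps^m).
\]
The equation holds at order zero. At order $\eps^j$, $1\le j\le m-1$, it reads
\[
(\partial^2+\omega_i^2)Y_j^i+\mu_i^{(j)}a_i\cos\theta_i=R_j^i ,
\]
where $R_j^i$ is determined by the terms of lower order. By the properties of $\Phi$ listed above, $R_j^i$ is an even trigonometric polynomial with frequencies $|k|\le j+1$.

The operator $\partial^2+\omega_i^2$ multiplies $\cos(k\cdot\theta)$ by $(\omega_i-k\cdot\omega)(\omega_i+k\cdot\omega)$. By~\eqref{eq:nonres}, for $|k|\le m$ this factor vanishes only when $k\cdot\theta=\pm\theta_i$. Since $a_i\neq0$, we can choose $\mu_i^{(j)}$ to cancel the $\cos\theta_i$ term of $R^i_j$, and then solve for $Y_j^i$. This constructs $Y$ and $\mu(\eps)$.

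\heading{Closing the orbit}

The curve $Y(\theta^0+t\omega)$ is $T$-periodic. Let $y_\eps$ be the exact solution of~\eqref{eq:rescaled}, with $\mu=\mu(\eps)$, that has the same initial data. By Gronwall's inequality the two curves differ by $O(\eps^m)$, with all derivatives, on bounded time intervals. Hence
\begin{equation}\label{eq:gap}
y_\eps(t+T)-y_\eps(t)=O(\eps^m)\qquad\text{in }C^k([-1,1])\text{ for every }k .
\end{equation}
Let $I=[-\rho,\rho]$ be a short interval of simple times of $y_0$. Let $\kappa$ be a smooth function equal to $0$ near $-\rho$ and to $1$ near $\rho$. Define a closed curve by
\[
c_\eps(t)=\begin{cases}(1-\kappa(t))\,y_\eps(t+T)+\kappa(t)\,y_\eps(t),& t\in I,\\ y_\eps(t),& \rho\le t\le T-\rho .\end{cases}
\]
This is a smooth deformation of $c_0=y_0$. Its defect, at the energy of $y_\eps$, is supported in $I$ and is $O(\eps^m)$ by~\eqref{eq:gap}. Lemma~\ref{L:surgery} provides a function $W_\eps(y)=O(\eps^m)$, supported in a fixed ball, whose addition to the rescaled potential makes $c_\eps$ a regular periodic orbit.

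In the original coordinates this is the potential $\eps^2W_\eps(x/\eps)$, whose $C^m$ norm is $O(\eps^2)$. Also $\mu(\eps)=O(\eps)$, so the total perturbation tends to zero in $C^m$ as $\eps\to0^+$. The orbit is $\eps c_\eps$. At $t=0$ its position tends to $s_0$ and its direction tends to that of $\dot y_0(0)$. Its velocity therefore lies in $\mathcal O$ for small $\eps>0$. \qed

\end{document}
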